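\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gh}{G_h(n,m)}
\newcommand{\om}{\omega}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\ip}[2]{\left(#1 \,\middle|\, #2\right)}

\begin{document}

\title[Transversality of isotropic projections]
{A short proof of the transversality of isotropic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hovila's theorem that the orthogonal projections onto the $m$-dimensional isotropic subspaces of $\R^{2n}$ form a transversal family. The proof consists of moving a subspace by symplectic transvections and differentiating one inner product. It works in arbitrary local coordinates, and no determinant has to be computed.
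\end{abstract}

\maketitle

\section{Introduction}

Consider on $\R^{2n}$ the symplectic form $\om(x,y)=\sum_{i=1}^n (x_{i+n}y_i-x_iy_{i+n})$. The linear subspaces on which $\om$ vanishes identically are called \emph{isotropic}, and so are the orthogonal projections onto them. These projections are of interest because every horizontal projection of the Heisenberg group $\mathbb H^n$ factors through one of them.

The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Hovila \cite{H}]\label{main}
For integers $0<m\le n$, write $\Gh$ for the submanifold of the Grassmannian $G(2n,m)$ formed by the isotropic $m$-planes. The orthogonal projections $P_V:\R^{2n}\to V$, $V\in\Gh$, form a transversal family.
\end{theorem}

The heart of the statement is a lower bound for a Gram determinant. Hovila solves the quadratic equations of $\Gh$ to get explicit coordinates and calculates the Gram matrix of an auxiliary family at the centre of the chart. He then expands its determinant by induction, estimates the resulting alternating sum, and transfers the bound to the orthogonal projections. This is the only earlier proof we know of; later papers such as \cite{R} quote the theorem from \cite{H}.

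The proof below needs none of these steps. By compactness, it is enough that a certain derivative be surjective. Symplectic transvections reduce the surjectivity to the fact that two hyperplanes cannot cover $\R^{2n}$.

Transvections are classical, see \cite[Chapter III]{A}, and so is the idea of drawing transversality from a group action, see for instance Kleiman \cite{K}. In projection theory, Balogh, F\"assler, Mattila and Tyson \cite{BFMT} used the action of the unitary group to prove almost sure dimension theorems for isotropic projections. Iseli and Lukyanenko \cite{IL} studied the transversality of families induced by other group actions.

Section \ref{prelim} fixes the notation, and Section \ref{trans} contains the definition of transversality and the proof of Theorem \ref{main}. In Section \ref{appl} we recall what Hovila deduced from the theorem.

\section{Preliminaries}\label{prelim}

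\subsection{Symplectic geometry}

The form $\om$ is alternating, and it is non-degenerate: $\om(v,\cdot)\neq0$ whenever $v\ne0$. The set $\Gh$ is a compact embedded submanifold of $G(2n,m)$, being an orbit of the compact group $U(n)$. Its dimension is $l=2nm-m(3m-1)/2$. For these standard facts, see \cite[Section 2]{BFMT}.

The \emph{symplectic transvections} in the direction $u\in\R^{2n}$ are the linear maps
\[
 T_t x=x+t\,\om(x,u)\,u,\qquad t\in\R .
\]
Since $\om(u,u)=0$, the map $T_t$ has the inverse $T_{-t}$, and
\[
 \om(T_tx,T_ty)=\om(x,y)+t\,\om(x,u)\bigl(\om(y,u)+\om(u,y)\bigr)=\om(x,y).
\]
Hence, for every $V\in\Gh$, the map $t\mapsto T_tV$ is a smooth curve in $\Gh$ which passes through $V$ at $t=0$.

\subsection{Projections in local coordinates}\label{coord}

We write $\ip{\cdot}{\cdot}$ for the Euclidean inner product. Let $U\subset\R^l$ be open and let $\lambda\mapsto V_\lambda$, $\lambda\in U$, be a local parametrization of $\Gh$, that is, the inverse of a smooth chart. Suppose that each $V_\lambda$ is given an orthonormal basis $v_1^\lambda,\dots,v_m^\lambda$ depending smoothly on $\lambda$. Such bases exist near any $V\in\Gh$: project a basis of $V$ to $V_\lambda$ and orthonormalize it. When $V_\lambda$ is identified with $\R^m$ through its basis, $P_{V_\lambda}$ becomes the map
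\[
 \pi_\lambda:\R^{2n}\to\R^m,\qquad
 \pi_\lambda(x)=\left(\ip{v_1^\lambda}{x},\dots,\ip{v_m^\lambda}{x}\right).
\]
Expanding $w$ in the basis gives
\begin{equation}\label{inner}
 \ip{\pi_\lambda(w)}{\pi_\lambda(x)}=\ip{w}{x}
 \qquad\text{for all } w\in V_\lambda,\ x\in\R^{2n}.
\end{equation}

\section{Transversality}\label{trans}

We use the same definition as \cite{H} and \cite{HJJL}. It is a variant of the one introduced by Peres and Schlag \cite{PS}.

\begin{definition}\label{def}
Given maps $\pi_\lambda:\R^d\to\R^m$ indexed by an open set $\Lambda\subset\R^l$, put
\[
 \Phi_{x,y}(\lambda)=\frac{\pi_\lambda(x)-\pi_\lambda(y)}{\|x-y\|},\qquad x\ne y .
\]
The family is \emph{transversal} if for every compact $K\subset\R^d$ there are positive constants $C_1,C_2,C_T,C_L$ for which the following hold, with $\lambda$ ranging over $\Lambda$ and $x\neq y$ over $K$:
\begin{itemize}
\item[(1)] $(\lambda,x)\mapsto\pi_\lambda(x)$ is of class $C^1$ and is twice differentiable in $\lambda$;
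\item[(2)] $\|D_\lambda^j\pi_\lambda(x)\|\le C_j$ for $j=1,2$;
\item[(3)] if $\|\Phi_{x,y}(\lambda)\|\le C_T$, then $\det\bigl(D_\lambda\Phi_{x,y}(\lambda)\,D_\lambda\Phi_{x,y}(\lambda)^T\bigr)\ge C_T^2$;
\item[(4)] $\|D^2_\lambda\Phi_{x,y}(\lambda)\|\le C_L$.
\end{itemize}
\end{definition}

As in \cite{H}, Theorem \ref{main} means that these conditions hold in some coordinate neighbourhood of each $V\in\Gh$. We verify them for every choice of parametrization and bases as in Section \ref{coord}, and for every non-empty open set $\Lambda$ whose closure is a compact subset of $U$.

\begin{proof}[Proof of Theorem \ref{main}]
For $b\in S^{2n-1}$ set $\Phi_b(\lambda)=\pi_\lambda(b)$. As noted in \cite{H}, linearity gives $\Phi_{x,y}=\Phi_b$ with $b=(x-y)/\|x-y\|$. The map $(\lambda,x)\mapsto\pi_\lambda(x)$ is smooth on $U\times\R^{2n}$, so each of its derivatives is bounded on the compact sets $\overline\Lambda\times K$ and $\overline\Lambda\times S^{2n-1}$. This gives (1), (2) and (4).

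We claim that, for $\lambda\in U$ and $b\in S^{2n-1}$,
\begin{equation}\label{onto}
 \Phi_b(\lambda)=0\quad\Longrightarrow\quad D_\lambda\Phi_b(\lambda):\R^l\to\R^m\text{ is surjective}.
\end{equation}
Let us first see how (3) follows. A surjective matrix $M$ has $\det(MM^T)>0$, so by \eqref{onto} the continuous function
\[
 (\lambda,b)\mapsto\max\Bigl\{\|\Phi_b(\lambda)\|,\ \det\bigl(D_\lambda\Phi_b(\lambda)\,D_\lambda\Phi_b(\lambda)^T\bigr)^{1/2}\Bigr\}
\]
has no zeros. Its minimum on $\overline\Lambda\times S^{2n-1}$ is therefore positive, and (3) holds for any $C_T>0$ smaller than this minimum.

It remains to prove \eqref{onto}. Suppose that $\Phi_b(\lambda_0)=0$, that is, $b\perp V_{\lambda_0}$. It suffices to show that no non-zero $c\in\R^m$ is orthogonal to the range of $D_\lambda\Phi_b(\lambda_0)$. Write $c=\pi_{\lambda_0}(v)$ with $v\in V_{\lambda_0}\setminus\{0\}$. The linear functionals $\om(v,\cdot)$ and $\ip{\cdot}{b}$ are non-zero, and two hyperplanes do not cover $\R^{2n}$. So there is $u\in\R^{2n}$ with
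\[
 \om(v,u)\ip{u}{b}\ne0 .
\]
Let $T_t$ be the transvections in the direction $u$. For small $|t|$ we have $T_tV_{\lambda_0}=V_{\lambda(t)}$, where $\lambda(t)$ is a smooth curve in $U$ with $\lambda(0)=\lambda_0$. Since $T_tv\in V_{\lambda(t)}$ and $\ip{v}{b}=0$, equation \eqref{inner} yields
\[
 \ip{\pi_{\lambda(t)}(T_tv)}{\Phi_b(\lambda(t))}=\ip{T_tv}{b}=t\,\om(v,u)\ip{u}{b}.
\]
Divide by $t$ and let $t\to0$. As $\pi_{\lambda(t)}(T_tv)\to c$ and $\Phi_b(\lambda_0)=0$, we get
\[
 \ip{c}{D_\lambda\Phi_b(\lambda_0)\,\lambda'(0)}=\om(v,u)\ip{u}{b}\neq0 .
\]
This proves \eqref{onto}, and with it the theorem.
\end{proof}

The argument uses no compatibility between $\om$ and the inner product. The theorem therefore remains true if the projections are orthogonal with respect to any other inner product on $\R^{2n}$.

The calculation in \cite{H} also produces a numerical value of $C_T$, valid in a sufficiently small neighbourhood of the centre of a particular chart. Such values depend on the chart, and both Theorem \ref{main} and its applications involve only the existence of $C_T$.

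\section{Applications}\label{appl}

The results in this section are due to Hovila \cite{H}. They depend on Theorem \ref{main} only through its statement. Let $\mu_{n,m}$ be the $U(n)$-invariant probability measure on $\Gh$, and let $\hm^m$ denote $m$-dimensional Hausdorff measure.

\begin{theorem}\label{BF}
An $\hm^m$-measurable set $E\subset\R^{2n}$ of finite $\hm^m$ measure is purely $m$-unrectifiable precisely when $\hm^m(P_V(E))=0$ for $\mu_{n,m}$-almost every $V\in\Gh$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{HJJL}, for any transversal family $\{\pi_\lambda\}_{\lambda\in\Lambda}$, such a set $E$ is purely $m$-unrectifiable precisely when $\hm^m(\pi_\lambda(E))=0$ for Lebesgue almost every $\lambda\in\Lambda$. Apply this in finitely many of the coordinate neighbourhoods of Section \ref{trans}, chosen to cover $\Gh$. In each of them $\pi_\lambda(E)$ is isometric to $P_{V_\lambda}(E)$, and $\mu_{n,m}$, being a Riemannian volume, has the same null sets as Lebesgue measure.
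\end{proof}

In the Heisenberg group $\mathbb H^n=\R^{2n}\times\R$, the $m$-dimensional horizontal subgroups are the sets $\mathbb V=V\times\{0\}$ with $V\in\Gh$, and the Heisenberg metric is Euclidean on each of them. The horizontal projection onto $\mathbb V$ is $P_{\mathbb V}(z,t)=(P_V(z),0)$. Put $p(z,t)=z$.

\begin{corollary}
Suppose that $E\subset\mathbb H^n$ is Borel and that $p(E)\subset\R^{2n}$ has finite $\hm^m$ measure. Then $p(E)$ is purely $m$-unrectifiable precisely when $\hm^m(P_{\mathbb V}(E))=0$ for $\mu_{n,m}$-almost every $V\in\Gh$.
\end{corollary}

\begin{proof}
The set $p(E)$ is analytic, hence $\hm^m$-measurable, and $P_{\mathbb V}(E)=P_V(p(E))\times\{0\}$. Now use Theorem \ref{BF}.
\end{proof}

Combined with \cite[Theorem 7.3]{PS}, Theorem \ref{main} also bounds the Hausdorff dimension of the sets of exceptional planes in the dimension theorems for isotropic and horizontal projections. We refer to \cite{H} for these estimates.

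\end{document}
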